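\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{KVL}{Key Vanishing Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for three conics]
{A Short Proof of the Second Main Theorem for Three Conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nevanlinna theory, Second Main Theorem, entire curves,
invariant logarithmic $2$-jet differentials, Jacobian cubic}

\begin{abstract}
Hou, Huynh, Merker and Xie proved that an algebraically nondegenerate entire
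curve $f\colon\C\to\PP^2$ and three generic conics $\cC_1,\cC_2,\cC_3$ satisfy
\[
T_f(r)\leqslant5\sum_{i=1}^3N_f^{[1]}(r,\cC_i)+o\big(T_f(r)\big)\quad\parallel.
\]
We give a short proof that can be checked by hand. It uses a single linear
system, the invariant logarithmic $2$-jet differentials of weight $6$ and twist
$-1$. A residue argument shows that its members have poles of order only $5$
along each conic. A dimension count shows that they have no common factor of
second order. The one vanishing statement that this count needs comes down to a
linear relation among three sections of a line bundle on the Jacobian cubic.
As in the original proof, curves satisfying a first-order equation are covered
by the theorem of McQuillan and Rousseau.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Motivation}
According to the logarithmic Kobayashi conjecture, no nonconstant entire curve
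avoids a generic plane curve of degree at least $5$. A union of three conics is
a classical test case, since it has few components and low degree. The
hyperbolicity of its complement was established by Dethloff, Schumacher and
Wong~\cite{DSW}; see also Berteloot--Duval~\cite{BD} and
Noguchi--Winkelmann--Yamanoi~\cite{NWY}.

Nevanlinna theory asks how often an entire curve $f\colon\C\to\PP^2$ must meet
the conics. For a plane curve $D$ not containing $f(\C)$, put
\[
T_f(r)=\int_1^r\frac{dt}{t}\int_{|z|<t}f^*\omega_{\mathrm{FS}},
\qquad
N_f^{[1]}(r,D)=\int_1^r\#\{|z|<t: f(z)\in D\}\,\frac{dt}{t},
\]
where the Fubini--Study form $\omega_{\mathrm{FS}}$ represents
$c_1(\OO(1))$. A map is \emph{algebraically nondegenerate} if its image is
Zariski dense. The sign $\parallel$ marks an estimate valid for $r$ outside a
set of finite measure.

The Second Main Theorems of Cartan~\cite{Cartan} and Ru~\cite{Ru} give
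information only for four or more components. For three components, Chen,
Huynh, Sun and Xie~\cite{CHSX} obtained a strict defect relation. Hou, Huynh,
Merker and Xie~\cite{HHMX} then proved the explicit estimate that is our
subject. Their proof combines asymptotic Riemann--Roch on the Demailly--Semple
tower and on a divisor in it, Bogomolov's vanishing theorem, and Siu's slanted
vector fields. It also needs eighteen vanishing statements, verified by computer
on linear systems with up to $81{,}840$ unknowns. This method was carried over
to other boundaries and to compact surfaces in~\cite{HHMX2,CHLX}, again with
computer verification.

Very recently, Guo, Hou and Xie~\cite{GHX} proved the sharp Second Main Theorem
on every surface, which gives the constant $1/3$ for three conics. Their long
proof uses jets of arbitrary order, random rescaling limits and an analysis of
the resulting foliations. We make no use of it. Our aim is a short proof of the
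theorem of~\cite{HHMX}, with the same constant and the same hypotheses.

\subsection{A Key Theorem}
Throughout, $\cC=\cC_1+\cC_2+\cC_3$ is a union of three smooth conics with
simple normal crossings. We write $E=T^*_{\PP^2}(\log\cC)$, and
$\pi\colon X_1\to\PP^2$ for the bundle of lines in $E^*$. A nonconstant curve
$f$ not contained in $\cC$ has a tangent lift $f_{[1]}\colon\C\to X_1$.

We take over one theorem from foliation theory, the same one as
in~\cite{HHMX}. It is the logarithmic form of McQuillan's theorem~\cite{McQ}
published by Rousseau, stated here for the pair $(\PP^2,\cC)$, where
$K_{\PP^2}+\cC=\OO(3)$.

\begin{thm}[McQuillan; Rousseau {\cite[Theorem 6.7 in the author's version]{Rou}}]
\label{thm:McQ}
Let $f\colon\C\to\PP^2$ be algebraically nondegenerate, and suppose that
$f_{[1]}(\C)$ lies in a proper algebraic subset of $X_1$. Then, for every
$\varepsilon>0$,
\[
3\,T_f(r)\leqslant\sum_{i=1}^3N_f^{[1]}(r,\cC_i)+\varepsilon\,T_f(r)
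\quad\parallel.
\]
\end{thm}

This applies only to curves that satisfy an algebraic differential equation of
first order. For all other curves we need just the First Main Theorem, the lemma
on the logarithmic derivative, and textbook algebraic geometry.

\subsection{The Main Result}

\begin{thm}[Second Main Theorem for Three Conics, \cite{HHMX}]\label{thm:main}
There is a nonempty Zariski-open set of triples of conics such that, for every
triple in this set and every algebraically nondegenerate entire curve
$f\colon\C\to\PP^2$,
\[
T_f(r)\leqslant5\sum_{i=1}^3N_f^{[1]}(r,\cC_i)+o\big(T_f(r)\big)\quad\parallel.
\]
\end{thm}

\subsection{Roadmap for Theorem~\ref{thm:main}}
Let $E_{2,m}$ be the bundle of invariant logarithmic $2$-jet differentials of
weight $m$, and set
\[
H_{m,t}=H^0\big(\PP^2,E_{2,m}\otimes\OO(-t)\big)
\qquad(m\geqslant0,\ t\in\mathbb Z).
\]
The proof has three steps.

\smallskip\noindent
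{\bf Step 1.} Riemann--Roch gives $\dim H_{6,1}\geqslant18$.

\smallskip\noindent
{\bf Step 2.} If some $\Omega\in H_{6,1}$ does not vanish along $f$, then
Theorem~\ref{thm:main} holds for $f$. The usual estimate~\cite[Theorem 3.1]{HVX}
would give the constant $6$. We gain one unit because the leading polar
coefficient of $\Omega$ on each conic is a section of $\OO(-1)$.

\smallskip\noindent
{\bf Step 3.} The members of $H_{6,1}$ have no common factor involving second
derivatives, because the quotients would lie in a space of dimension at most
$17$. Hence, if they all vanish along $f$, elimination leads to
Theorem~\ref{thm:McQ}.

\subsection{The Vanishing Result and Proof Strategy}
Step 3 rests on the following statement, which defines the open set in
Theorem~\ref{thm:main}.

\begin{KVL}
The triples $\cC$ for which
\begin{equation}\label{eq:KVL}
H_{5,2}=0\qquad\text{and}\qquad\dim H_{3,0}\leqslant17
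\end{equation}
form a nonempty Zariski-open set. It contains the triple defined by
\begin{equation}\label{eq:example}
A_1=Z_1^2-2Z_2Z_3,\qquad A_2=Z_2^2-2Z_3Z_1,\qquad A_3=Z_3^2-2Z_1Z_2.
\end{equation}
\end{KVL}

The Jacobian cubic of~\eqref{eq:example} lifts to an elliptic curve in $X_1$
whose normal bundle is a sum of two line bundles of degree zero. It therefore
suffices to study the leading term of a section along this curve, whatever its
order of vanishing may be.

Several ingredients come from earlier work. The alternative between $2$-jets and
McQuillan's theorem, and the passage to an irreducible factor, go back to
Demailly--El Goul~\cite{DEG} and El Goul~\cite{EG}. Differentiation with respect
to the Wronskian underlies the discriminant used in~\cite{DEG}.
From~\cite{HHMX} we borrow the specialization to one explicit triple and the
Euler characteristic~\eqref{eq:chi}, which we rederive. The Jacobian cubic, a
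degree-zero line bundle on it, and a triple similar to~\eqref{eq:example} appear
in \cite[Appendix B]{HHMX}, where they serve to exclude $1$-jet differentials.
What we add is the count of Step 3, its combination with the residue gain of
Step 2, and the analysis of $2$-jets along the lifted cubic.

\subsection{Structure of the article}
Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:exist},
\ref{sec:estimate} and~\ref{sec:factor} carry out the three steps and deduce
Theorem~\ref{thm:main} from the Key Vanishing Lemma, which is proved in
Section~\ref{sec:KVL}.

\section{\bf Preliminaries}\label{sec:prelim}

\subsection{The Logarithmic Cotangent Bundle}
Let $A_i$ be a quadratic form defining $\cC_i$. The letters $(i,j,k)$ always
denote a cyclic permutation of $(1,2,3)$. The forms
\[
\theta_i=d\log(A_j/A_k)\in H^0(\PP^2,E)
\qquad\text{satisfy}\qquad\theta_1+\theta_2+\theta_3=0 .
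\]
The $A_i$ have no common zero, so $[A_1:A_2:A_3]$ is a finite map. Hence
$\theta_1,\theta_2$ span $E$ at a general point.

A local logarithmic vector field on $\PP^2$ lifts, uniquely modulo the Euler
field, to a homogeneous field $y$ on $\C^3\setminus\{0\}$, and
$dA_i(y)=a_iA_i$ for local functions $a_i$ on $\PP^2$. Thus $E^*$ is the
cohomology of the complex
\[
\OO\longrightarrow\OO(1)^{\oplus3}\oplus\OO^{\oplus3}
\longrightarrow\OO(2)^{\oplus3},
\]
with maps $1\mapsto(Z;2,2,2)$ and $(y;a)\mapsto(dA_i(y)-a_iA_i)_i$. The first
map is injective on every fibre. The second is surjective on every fibre because
the crossings are normal. So, for $p\in\C^3\setminus\{0\}$,
\begin{equation}\label{eq:fibre}
E^*_{[p]}=\big\{(y;a): dA_i|_p(y)=a_iA_i(p)\text{ for all }i\big\}
\big/\,\C\,(p;2,2,2),
\qquad\theta_i(y;a)=a_j-a_k,
\end{equation}
where $y$ scales linearly with $p$. With $h=c_1(\OO(1))$, the complex gives
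$c(E^*)=(1+h)^3(1+2h)^{-3}$, that is,
\begin{equation}\label{eq:chern}
c_1(E)=3h,\qquad c_2(E)=9h^2 .
\end{equation}
We write $\xi=\OO_{X_1}(1)$, so that $\pi_*\xi^n=S^nE$ for $n\geqslant0$.

\subsection{Invariant Logarithmic $2$-Jet Differentials}
For local sections $\alpha,\beta$ of $E$ and a holomorphic curve $\gamma$ not
contained in $\cC$, write $\gamma^*\alpha=\alpha(\gamma)\,dz$ and
\[
[\alpha,\beta](\gamma)=\alpha(\gamma)\beta(\gamma)'-\beta(\gamma)\alpha(\gamma)'.
\]
If $\alpha,\beta$ is a local frame and $W=[\alpha,\beta]$, then
$\bigoplus_mE_{2,m}$ is locally the polynomial algebra $\OO[\alpha,\beta,W]$,
with weights $1,1,3$; see~\cite{Dem,DL}. The reader may take this as the
definition. Indeed, if $\tilde\alpha,\tilde\beta$ are local sections of $E$ with
$\tilde\alpha\wedge\tilde\beta=\delta\,\alpha\wedge\beta$, then Leibniz's rule
gives
\begin{equation}\label{eq:change}
[\tilde\alpha,\tilde\beta]=\delta\,W+(\text{a cubic form in }\alpha,\beta
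\text{ with regular coefficients}),
\end{equation}
so the algebra does not depend on the frame.

Since $\det E=\OO(3)$, formula~\eqref{eq:change} has two consequences. First,
the degree in $W$ filters $E_{2,m}$, with graded pieces
\begin{equation}\label{eq:graded}
S^{m-3n}E\otimes\OO(3n),\qquad0\leqslant n\leqslant m/3 .
\end{equation}
Second, $\Omega\mapsto(\partial\Omega/\partial W)\otimes(\alpha\wedge\beta)$ is
independent of the frame, so it defines a map
\begin{equation}\label{eq:dW}
\partial_W\colon H_{m,t}\longrightarrow H_{m-3,\,t-3}.
\end{equation}
Finally, multiplication by powers of $\theta_1$ and of a linear form gives
injections
\begin{equation}\label{eq:mono}
H_{m,t}\hookrightarrow H_{m',t'}\qquad(m\leqslant m',\ t\geqslant t').
\end{equation}

\section{\bf Twisted $2$-Jet Differentials of Weight Six}\label{sec:exist}

\begin{pro}\label{pro:18}
For every $\cC$, one has $\dim H_{6,1}\geqslant18$.
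\end{pro}

\begin{proof}
If $\lambda,\mu$ are the Chern roots of $E$, those of $S^nE$ are
$s\lambda+(n-s)\mu$ for $0\leqslant s\leqslant n$. By~\eqref{eq:chern},
$\ch(S^nE)=(n+1)\big(1+\frac{3n}2h-\frac{9n}4h^2\big)$, and Riemann--Roch gives
\begin{equation}\label{eq:chi}
\chi\big(S^nE\otimes\OO(d)\big)=\frac{n+1}2\big((d+1)(d+2)+3nd\big).
\end{equation}
The graded pieces of $E_{2,6}\otimes\OO(-1)$ are $S^6E\otimes\OO(-1)$,
$S^3E\otimes\OO(2)$ and $\OO(5)$. Its Euler characteristic is therefore
$-63+60+21=18$.

The forms $\theta_1,\theta_2$ embed $S^nE^*$ as a subsheaf of
$\OO^{\oplus(n+1)}$. Hence $S^nE^*\otimes\OO(-d-3)$ has no nonzero section for
$d\geqslant-1$. By Serre duality the three graded pieces have $H^2=0$, and so
does $E_{2,6}\otimes\OO(-1)$.
\end{proof}

\section{\bf A Refined Estimate}\label{sec:estimate}

The next proof is that of \cite[Theorem 3.1]{HVX}, with a closer look at the
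poles.

\begin{pro}\label{pro:estimate}
Let $f\colon\C\to\PP^2$ be algebraically nondegenerate, and let
$\Omega\in H_{6,1}$ satisfy $\Omega(f)\not\equiv0$. Then
\[
T_f(r)\leqslant5\sum_{i=1}^3N_f^{[1]}(r,\cC_i)+O\big(\log T_f(r)+\log r\big)
\quad\parallel.
\]
\end{pro}

\begin{proof}
The evaluation $\Omega(f)$ is a nonzero meromorphic section of $f^*\OO(-1)$,
holomorphic outside $f^{-1}(\cC)$. Let $N_\infty(r)$ be the counting function of
its poles, with multiplicity. The First Main Theorem gives
\begin{equation}\label{eq:FMT}
T_f(r)\leqslant N_\infty(r)
+\int_0^{2\pi}\log^+\|\Omega(f)(re^{\sqrt{-1}\varphi})\|\,\frac{d\varphi}{2\pi}
+O(1).
\end{equation}

\emph{The integral.} Cover $\PP^2$ by finitely many compact sets such that, near
each of them, $E$ has a frame $\alpha=du/u$, $\beta=dv/v$ with $u,v$ rational
functions. The coefficients of $\Omega$ are bounded on these sets. Hence
$\|\Omega(f)\|$ is at most a constant times the sum, over these frames, of
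\[
\big(1+|\alpha(f)|+|\beta(f)|+|W(f)|\big)^6 .
\]
Each of $\alpha(f),\beta(f),W(f)$ is a polynomial in the quotients $g'/g$ and
$g''/g$, where $g=u\circ f$ or $v\circ f$. These functions $g$ have
characteristic $O(T_f(r))$. By the lemma on the logarithmic
derivative~\cite[Chapter 1]{NW}, the integral in~\eqref{eq:FMT} is
$O(\log T_f(r)+\log r)\parallel$.

\emph{The poles.} Let $f(z_0)\in\cC$. In a local frame, $\alpha(f)$ and
$\beta(f)$ have at most simple poles at $z_0$, so $\Omega(f)$ has a pole of
order at most $6$. This suffices if $f(z_0)$ lies on two conics, because $z_0$
is then counted twice in $\sum_iN_f^{[1]}(r,\cC_i)$.

Suppose that $f(z_0)$ lies on $\cC_i$ only. Take local coordinates with
$\cC_i=\{x=0\}$, and the frame $\alpha=dx/x$, $\beta=dy$. Now $\beta(f)$ is
holomorphic and $W(f)$ has at most a double pole. So every monomial of weight
$6$ other than $\alpha^6$ has a pole of order at most $5$. It remains to show
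that the coefficient $\rho$ of $\alpha^6$ in $\Omega$ vanishes on $\cC_i$.

If $\gamma$ is a germ meeting $\cC_i$ transversally at a smooth point
$\gamma(0)$ of $\cC$, then
\[
\rho(\gamma(0))=\lim_{z\to0}z^6\,\Omega(\gamma)(z).
\]
Thus $\rho|_{\cC_i}$ does not depend on the coordinates, and it defines a
section of $\OO(-1)$ on $\cC_i$ minus the crossing points. Near a crossing
point, use the frame $\alpha=dx/x$, $\beta=dy/y$, where $\cC=\{xy=0\}$. At the
nearby points of $\cC_i=\{x=0\}$, the limit is again the coefficient of
$\alpha^6$, so the section extends holomorphically. Since $\OO(-1)|_{\cC_i}$ has
negative degree, $\rho|_{\cC_i}=0$.

Hence $N_\infty(r)\leqslant5\sum_iN_f^{[1]}(r,\cC_i)$, and~\eqref{eq:FMT}
gives the result.
\end{proof}

\section{\bf Independent Jet Differentials via a Dimension Count}
\label{sec:factor}

Let $K=\C(\PP^2)$. Using the rational frame $\theta_1,\theta_2$ of $E$ and a
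rational trivialization of $\OO(1)$, we regard the elements of $H_{m,t}$ as
weighted homogeneous polynomials in $K[\theta_1,\theta_2,W]$, where
$W=[\theta_1,\theta_2]$. Factors of such polynomials are again weighted
homogeneous.

\begin{pro}\label{pro:factor}
Assume~\eqref{eq:KVL}. Then the elements of $H_{6,1}$ have no common factor of
positive degree in $W$.
\end{pro}

\begin{proof}
Suppose that $P$ is such a factor. Its weight $m$ satisfies
$3\leqslant m\leqslant6$.

For an irreducible curve $D\subset\PP^2$, let $\nu_D(P)$ be the least order
along $D$ of the coefficients of $P$, written in a frame of $E$ at a general
point of $D$. The divisor $\sum_D\nu_D(P)D$ is that of a rational section of
$\OO(t)$ for some $t\in\mathbb Z$. Dividing $P$ by this section, we may assume
that $P\in H_{m,t}$ and $\nu_D(P)=0$ for all $D$. By Gauss's lemma, $\nu_D$ is
additive on products. So, for $\Omega\in H_{6,1}$, the quotient $\Omega/P$ has
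no pole along any curve and is a global section. With
Proposition~\ref{pro:18}, this gives
\begin{equation}\label{eq:quot}
18\leqslant\dim H_{6,1}\leqslant\dim H_{6-m,\,1-t}.
\end{equation}

\smallskip\noindent
{\bf Case 1: $t\leqslant1$.} By~\eqref{eq:mono}, the space $H_{6-m,1-t}$ embeds
in $H_{3,0}$, which has dimension at most $17$. This
contradicts~\eqref{eq:quot}.

\smallskip\noindent
{\bf Case 2: $t\geqslant2$.} Since $P\neq0$ and $H_{5,2}=0$,
\eqref{eq:mono} forces $m=6$. In the same way,
$0\neq\partial_WP\in H_{3,t-3}$ forces $t-3\leqslant1$. Then $H_{0,1-t}$ is the
space of ternary forms of degree $t-1\leqslant3$, of dimension at most $10$.
This again contradicts~\eqref{eq:quot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the Key Vanishing Lemma]
Let $\cC$ satisfy~\eqref{eq:KVL}, and let $f$ be algebraically nondegenerate.
If $f_{[1]}$ is algebraically degenerate, Theorem~\ref{thm:McQ} with
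$\varepsilon=1$ gives a stronger estimate than the one required. So assume that
$f_{[1]}$ is algebraically nondegenerate. Evaluation along $f$ is a ring
homomorphism from $K[\theta_1,\theta_2,W]$ to the field of meromorphic functions
on $\C$. By our assumption, its kernel contains no nonzero homogeneous element
of $K[\theta_1,\theta_2]$.

Suppose that all of $H_{6,1}$ vanishes along $f$. A nonzero element of $H_{6,1}$
then has an irreducible factor $P$ with $P(f)\equiv0$, and $P$ must involve $W$.
By Proposition~\ref{pro:factor}, some $\Omega\in H_{6,1}$ is not divisible by
$P$. The resultant of $P$ and $\Omega$ with respect to $W$ is a nonzero
homogeneous element of $K[\theta_1,\theta_2]$. It lies in the ideal
$(P,\Omega)$, so it vanishes along $f$, a contradiction.

Hence Proposition~\ref{pro:estimate} applies to some $\Omega\in H_{6,1}$. Since
$f$ is not a rational map, $\log r=o(T_f(r))$, and the theorem follows.
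\end{proof}

\section{\bf Proof of the Key Vanishing Lemma}\label{sec:KVL}

As $\cC$ varies among the triples of smooth conics with simple normal crossings,
the bundles $E_{2,m}$ form an algebraic family. By upper
semicontinuity,~\eqref{eq:KVL} is a Zariski-open condition. It remains to verify
it for the triple~\eqref{eq:example}, which we fix from now on.

\subsection{Basic Calculations}
The three conics are smooth. The first two meet in the four distinct points
$[0:0:1]$ and $[2\zeta:2\zeta^2:1]$, where $\zeta^3=1$, and $A_3$ vanishes at
none of these. By cyclic symmetry, $\cC$ has simple normal crossings.

We have $dA_i|_p(y)=2\,(M(p)y)_i$, where
\[
M(p)=\begin{pmatrix}p_1&-p_3&-p_2\\-p_3&p_2&-p_1\\-p_2&-p_1&p_3\end{pmatrix},
\qquad\det M(p)=-(p_1^3+p_2^3+p_3^3+p_1p_2p_3).
\]
This matrix is symmetric, and
\[
M(p)y=M(y)p,\qquad(M(p)p)_i=A_i(p).
\]
The Jacobian cubic $R=\{\det M=0\}$ is smooth, since the equations
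$3p_i^2+p_jp_k=0$ have no nonzero solution. So $M(p)$ has rank $2$ for
$[p]\in R$. Let $q$ span its kernel. Then $M(q)p=0$ as well, so
$\iota\colon[p]\mapsto[q]$ is an involution of $R$. It is the classical
Steinerian involution~\cite[Section 3.2]{Dol}.

We regard the coordinates $q_1,q_2,q_3$ as linearly independent sections of the
line bundle $\iota^*\OO_R(1)$, of degree $3$. Let $D_i$ be the zero divisor of
$q_i$. The divisor $D_1$ consists of the three distinct points given by
\begin{equation}\label{eq:D1}
q=(0,1,-\zeta),\qquad p=(-1,\zeta,\zeta^2),\qquad
(A_1,A_2,A_3)(p)=(-1,3\zeta^2,3\zeta)\qquad(\zeta^3=1).
\end{equation}
These three points $[p]$ lie outside $\cC$ and are not collinear. The divisors
$D_2,D_3$ are obtained by cyclic permutation.

\subsection{Leading Terms along the Lifted Cubic}
View $\theta_1,\theta_2$ as sections of $\xi$ on $X_1$. Let $\tR$ be their
common zero scheme, $\cI$ its ideal, and $L=\xi|_{\tR}$.

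\begin{lem}\label{lem:lift}
The projection $\pi$ maps $\tR$ isomorphically onto $R$, and the point of $\tR$
over $[p]$ is the direction $(q;0)$ in~\eqref{eq:fibre}. The line bundle $L$ is
nontrivial of degree $0$, and $\cI^n/\cI^{n+1}\cong(L^{-n})^{\oplus(n+1)}$ for
all $n\geqslant0$.
\end{lem}

\begin{proof}
By~\eqref{eq:fibre}, the vectors of $E^*_{[p]}$ killed by $\theta_1$ and
$\theta_2$ are those with $a_1=a_2=a_3$. Each has a unique representative
$(y;0)$, and then $M(p)y=0$. So the section $\theta_1\wedge\theta_2$ of
$\det E=\OO(3)$ vanishes exactly on the smooth cubic $R$, and therefore to first
order.

Near a point of $R$, some entry of the matrix of $(\theta_1,\theta_2)$ is thus a
unit. Row and column operations reduce this matrix to $\operatorname{diag}(1,J)$,
where $J$ is a local equation of $R$. In the corresponding frame $\alpha,\beta$
we get $\cI=(\alpha/\beta,J)$ along $\tR$. Hence $\tR\cong R$, and it is cut out
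transversally by two sections of $\xi$. This gives
$\cI/\cI^2\cong(L^{-1})^{\oplus2}$ and the formula for $\cI^n/\cI^{n+1}$.

As $y$ scales linearly with $p$, the fibre of $L^{-1}$ over $[p]$ is
$\operatorname{Hom}(\C p,\C q)$. So $L=\iota^*\OO_R(1)\otimes\OO_R(-1)$ has
degree $0$. It is nontrivial because $D_1$ is not cut out by a line.
\end{proof}

Let $F$ be a vector bundle on $X_1$, and filter its sections by their order of
vanishing along $\tR$. By Lemma~\ref{lem:lift}, taking the leading term gives
injections
\begin{equation}\label{eq:lead}
H^0(X_1,\cI^nF)\big/H^0(X_1,\cI^{n+1}F)\hookrightarrow
H^0\big(\tR,F\otimes L^{-n}\big)^{\oplus(n+1)}\qquad(n\geqslant0).
\end{equation}
A nonzero section has finite order of vanishing. So $H^0(X_1,F)=0$ whenever the
right-hand sides all vanish.

\begin{pro}\label{pro:17}
One has $\dim H_{3,0}\leqslant17$.
\end{pro}

\begin{proof}
A section of $\xi^3$ vanishing to order $4$ along $\tR$ restricts, on each fibre
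over $R$, to a binary cubic with a fourfold zero. It therefore vanishes on
$\pi^{-1}(R)$, and division by $\det M$ gives a section of
$\xi^3\otimes\pi^*\OO(-3)$. This section is zero by~\eqref{eq:lead}, since
$L^{3-n}\otimes\OO_R(-3)$ has negative degree for all $n$. So only
$n\leqslant3$ contributes in~\eqref{eq:lead} for $F=\xi^3$, and
\[
h^0(S^3E)\leqslant h^0(L^3)+2h^0(L^2)+3h^0(L)+4h^0(\OO_R)\leqslant1+2+0+4=7 .
\]
By~\eqref{eq:graded}, $\dim H_{3,0}\leqslant h^0(S^3E)+h^0(\OO(3))\leqslant17$.
\end{proof}

\subsection{Differentials Linear in the Wronskian}
Let $G$ be the quotient of $\pi^*E_{2,3}$ by the kernel of
$\pi^*S^3E\to\xi^3$. It is a bundle of rank two on $X_1$, with an exact sequence
\[
0\longrightarrow\xi^3\longrightarrow G\longrightarrow\pi^*\OO(3)
\longrightarrow0 .
\]
In particular $\deg G|_{\tR}=9$. Concretely, fix a nonzero tangent vector at a
point outside $\cC$. The fibre of $G$ at its direction is the space of affine
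functions of $W$ on the $2$-jets with this first derivative.

An element of $H_{5,2}$ is locally $PW+Q$, where $P$ and $Q$ are forms of
degrees $2$ and $5$ in a frame of $E$. This gives an injection
\begin{equation}\label{eq:inj}
H_{5,2}\hookrightarrow H^0\big(X_1,G\otimes\xi^2\otimes\pi^*\OO(-2)\big).
\end{equation}

We now construct three sections of $G\otimes L^{-1}$ on $\tR$. Near a point of
$\tR$, choose a local section $\alpha$ of $E$ that generates $\xi$.
By~\eqref{eq:change}, $[\alpha,\theta_i]$ is a local section of $E_{2,3}$, hence
of $G$. Put
\[
v_i=\big([\alpha,\theta_i]/\alpha\big)\big|_{\tR}.
\]
Since $\theta_i$ vanishes on $\tR$, the value of $v_i$ on a $2$-jet $\gamma$
outside $\cC$ is simply $\theta_i(\gamma)'(0)$. So $v_i$ does not depend on
$\alpha$, and
\[
v_i\in H^0(\tR,G\otimes L^{-1}),\qquad v_1+v_2+v_3=0 .
\]

\begin{lem}\label{lem:v}
The section $v_i$ vanishes on $D_i$, and $v_1,v_2$ are linearly independent at a
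general point of $\tR$.
\end{lem}

\begin{proof}
Let $[p]\in R\setminus\cC$ and let $q$ span $\ker M(p)$. The $2$-jets at $[p]$
with first derivative $q$ are those of the germs $\gamma(z)=p+zq+z^2x$, with
$x\in\C^3$. Since $M(p)q=0$,
\[
A_i(\gamma(z))=A_i(p)+z^2\big(2(M(p)x)_i+A_i(q)\big)+O(z^3).
\]
Put $\ell_i=(\log A_i\circ\gamma)''(0)$, viewed as a function of $x$. Then
\[
v_i=\ell_j-\ell_k,\qquad A_i(p)\,\ell_i=4(M(p)x)_i+2A_i(q).
\]
As $M(p)$ is symmetric of rank $2$, its image is the plane
$\{u:\sum_iq_iu_i=0\}$. Using this and $[q]\in R$, we find
\begin{equation}\label{eq:identity}
\sum_iq_iA_i(p)=0,\qquad
\sum_iq_iA_i(p)\,\ell_i=2\sum_iq_iA_i(q)=-14\,q_1q_2q_3 .
\end{equation}

At a point of $D_i$, \eqref{eq:D1} shows that
$q_jA_j(p)=-q_kA_k(p)\neq0$. So~\eqref{eq:identity} gives $\ell_j=\ell_k$ for
all $x$, that is, $v_i=0$.

If $q_1q_2q_3\neq0$, then, as $x$ varies, the vector $(A_i(p)\ell_i)_i$ fills an
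affine plane in $\C^3$ that misses the origin. Hence $\ell_1,\ell_2,\ell_3$ are
linearly independent functions of $x$, and so are $v_1,v_2$.
\end{proof}

\begin{pro}\label{pro:stable}
If $\Lambda$ is a line bundle on $\tR$ of degree at most $-5$, then
$H^0(\tR,G\otimes\Lambda)=0$.
\end{pro}

\begin{proof}
Let $s$ be a section. The products $s\wedge v_i$ are sections of
$\det G\otimes L^{-1}\otimes\Lambda$, which has degree at most $4$. By
Lemma~\ref{lem:v},
\[
s\wedge v_i=q_i\,s_i,
\]
where $s_1,s_2,s_3$ are sections of one and the same line bundle, of degree at
most $1$. On an elliptic curve such a bundle has $h^0\leqslant1$. So
$s_i=c_is_0$ for some section $s_0$ and constants $c_i$. Now $v_1+v_2+v_3=0$
gives
\[
(c_1q_1+c_2q_2+c_3q_3)\,s_0=0 .
\]
The $q_i$ are linearly independent, so every $s_i$ is zero. Thus
$s\wedge v_1=s\wedge v_2=0$, and $s=0$ by Lemma~\ref{lem:v}.
\end{proof}

\begin{proof}[End of the proof of the Key Vanishing Lemma]
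Apply~\eqref{eq:lead} to $F=G\otimes\xi^2\otimes\pi^*\OO(-2)$. For every $n$,
the bundle $F\otimes L^{-n}$ on $\tR$ is $G\otimes\Lambda$, where
$\Lambda=L^{2-n}\otimes\OO_R(-2)$ has degree $-6$. By
Proposition~\ref{pro:stable}, $H^0(X_1,F)=0$, and~\eqref{eq:inj} gives
$H_{5,2}=0$. Together with Proposition~\ref{pro:17}, this
proves~\eqref{eq:KVL}.
\end{proof}

\begin{rmk}
The following is not needed above. Proposition~\ref{pro:stable} says that
$G|_{\tR}$ is stable of slope $9/2$, so $S^nG|_{\tR}$ is semistable of slope
$9n/2$. For $n=\lfloor m/3\rfloor$, the space $H_{m,t}$ embeds in
$H^0(X_1,S^nG\otimes\xi^{m-3n}\otimes\pi^*\OO(-t))$. Hence~\eqref{eq:lead} shows
that $H_{m,t}=0$ for the triple~\eqref{eq:example} whenever $t>m/2$. All
eighteen pairs $(m,t)$ in \cite[Key Vanishing Lemma II]{HHMX} satisfy this
inequality, so that lemma also follows without a computer.
\end{rmk}

\end{document}
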